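\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\con}{\leftrightarrow}
\newcommand{\ncon}{\nleftrightarrow}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{A short proof of the bi-Laplacian scaling limit\\ for uniform spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Sun and Wu that independent signs on the
trees of the uniform spanning forest of $\Z^d$, $d\ge5$, rescale to the
bi-Laplacian Gaussian field. Running Wilson's algorithm in two different orders
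computes the discrete bi-Laplacian of the two-point function exactly. The result
is a summable kernel whose total mass is the non-intersection probability in the
limiting constant. Gaussianity then follows from an estimate on four points.

\begin{flushleft}
\textbf{Keywords:} uniform spanning forest, bi-Laplacian Gaussian field,
Wilson's algorithm
\end{flushleft}
\end{abstract}

\section{Introduction}\label{sec:intro}

The uniform spanning forest (USF) of $\Z^d$ is the infinite-volume limit of
uniform spanning trees. Pemantle \cite{Pem} constructed it and showed that it has
infinitely many trees when $d\ge5$, which we assume throughout.

Given the forest, toss an independent fair coin for each tree, and let
$h_1(x)\in\{\pm1\}$ be the outcome for the tree of $x$. For $u\in\R^d$ let $[u]$
be the lattice point with $u-[u]\in(-\frac12,\frac12]^d$, and put
\[
h_\varepsilon(u)=\varepsilon^{(4-d)/2}\,h_1([u/\varepsilon]).
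\]
The limit of $h_\varepsilon$ is a multiple of the bi-Laplacian Gaussian field
$h$, whose covariance kernel is $|u-v|^{4-d}$. To describe the multiple, let
$S^1,S^2,S^3$ be independent simple random walks from the origin, let a hat denote
chronological loop erasure, and set
\begin{equation}\label{eq:q}
q=\P\Big(S^2[1,\infty)\cap\hat S^1=\emptyset,\ \
S^3[1,\infty)\cap(\hat S^1\cup\hat S^2)=\emptyset\Big),
\qquad b_d=\frac{d^2\,\Gamma(d/2-2)}{4\pi^{d/2}}.
\end{equation}
Up to the labelling of the walks, $q$ is the probability that appears in
\cite{SW}.

\begin{theorem}[Sun and Wu \cite{SW}]\label{thm:main}
Let $d\ge5$ and $c_d=q\,b_d$. Then $c_d>0$, and for every
$\varphi\in C_0^\infty(\R^d)$,
\[
(h_\varepsilon,\varphi)\longrightarrow\sqrt{c_d}\,(h,\varphi)
\quad\text{in distribution as }\varepsilon\to0.
\]
\end{theorem}

The main difficulty is the sharp asymptotics of the probability $p(z)$ that $0$
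and $z$ share a tree. Its order $|z|^{4-d}$ goes back to \cite{Pem}, and bounds for
several points were proved by Benjamini, Kesten, Peres and Schramm \cite{BKPS}.
Sun and Wu find the constant by an argument that they credit to Lawler. They cut
two walks at an intersection, reverse the pieces, condition on their endpoints,
and remove the conditioning through three successive limits. They then check Wick's
formula for moments of every order. Lawler, Sun and Wu \cite{LSW} later proved a
four-dimensional analogue, and refer to \cite{SW} for the details when $d\ge5$.

We replace the limiting argument by an exact formula,
\begin{equation}\label{eq:exact}
p=G*G*\kappa,\qquad\sum_x\kappa(x)=q,
\end{equation}
where $G$ is the Green function and $\kappa$ is an explicit summable kernel. It
comes from applying the Laplacian to $p$ twice, each time using that a hitting
probability is harmonic off its target. We have not found \eqref{eq:exact} in the
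literature. Kassel, Kenyon and Wu \cite{KKW} use Wilson's algorithm and
harmonicity in a related way for two-component forests, and Hammond and Sheffield
\cite{HS} have an exact two-point formula for their forest on $\Z$.

For Gaussianity we condition on the forest and show that the conditional variance
concentrates. Such conditioning is familiar for coloured random partitions; see,
for example, \cite{DW}. The closest work is that of Igelbrink and Wakolbinger
\cite{IW} on the Hammond--Sheffield model. They use Stein's method to reduce
Gaussianity to estimates on at most four points, and our \eqref{eq:cov} is the USF
version of their covariance inequality. The argument also covers general spins of
finite variance; see Remark~\ref{rmk:univ}.

Section~\ref{sec:prelim} states the two inputs of the proof, Wilson's algorithm
and the asymptotics of $G$. Section~\ref{sec:second} proves \eqref{eq:exact} and
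the convergence of the variance. Section~\ref{sec:fourth} completes the proof of
Theorem~\ref{thm:main}, and Section~\ref{sec:further} lists two questions.

\section{Preliminary}\label{sec:prelim}

A \emph{walk} always means a simple random walk on $\Z^d$. Constants $C$ depend
only on $d$ and $\varphi$, and $0<\varepsilon\le1$.

\subsection{Bi-Laplacian Gaussian field}

\begin{definition}
The bi-Laplacian Gaussian field is the random distribution $h$ on $\R^d$ for which
each $(h,\varphi)$, $\varphi\in C_0^\infty(\R^d)$, is normal with mean zero and
variance
\[
\sigma^2(\varphi)=\iint\varphi(u)\varphi(v)\,|u-v|^{4-d}\,du\,dv .
\]
\end{definition}

See \cite{FGF} for its construction. Only the law of $(h,\varphi)$ is used below.

\subsection{Uniform spanning forest}

\emph{Wilson's algorithm} rooted at infinity starts from the empty forest and
goes through a list of all vertices, with repetitions allowed. From each vertex
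it runs an independent walk until the first visit to the current forest, time zero
included, or forever if there is no such visit. It adds the loop erasure of this
path, oriented in the direction of travel. The law of the resulting oriented
forest does not depend on the list, and forgetting the orientation gives the USF;
see \cite{Wil} and \cite[Section~5]{BLPS}. In particular the law is translation
invariant.

Let $\gamma_x$ be the infinite simple path that follows the orientation from $x$.
Write $x\con y$ if $x$ and $y$ are in one tree, that is, if $\gamma_x$ and
$\gamma_y$ merge. Thus $\P(x\con y)=p(x-y)=p(y-x)$. Listing $x$ first and $y$
second shows that
\begin{equation}\label{eq:wilson}
\P(x\con y\mid\gamma_x)
=\P(\text{an independent walk from $y$ meets }\gamma_x\mid\gamma_x).
\end{equation}

\subsection{Green function}

Let $Lf(x)=f(x)-\frac1{2d}\sum_{|y-x|=1}f(y)$. Let $G(x)$ be the expected number
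of visits to $x$ by a walk from $0$, and put $K=G*G$. Then $LG=\one_{\{0\}}$ and
$LK=G$. A walk from $x$ visits $y$ with probability at most $G(x-y)$, so
independent walks from $x$ and $y$ meet with probability at most $K(x-y)$. By
\eqref{eq:wilson}, $p\le K$.

By \cite[Theorem~4.3.1]{LL}, $G(x)\sim a_d|x|^{2-d}$ as $|x|\to\infty$, where
$a_d=d\,\Gamma(d/2-1)/(2\pi^{d/2})$. We need the standard consequences
\begin{equation}\label{eq:K}
K(z)\sim b_d|z|^{4-d},\qquad
\sup_x\sum_{|y|\le R}K(x-y)\le CR^4\quad(R\ge1).
\end{equation}
For the first, put $r=|z|$ and consider $r^{d-4}\sum_wG(w)G(z-w)$ as $r\to\infty$.
For fixed small $\delta$, the terms with $|w|<\delta r$, $|z-w|<\delta r$ or
$|w|>r/\delta$ total $O(\delta^2+\delta^{d-4})$, and the others form a Riemann
sum. The limit is therefore $a_d^2\int|u|^{2-d}|v-u|^{2-d}\,du$ with $|v|=1$, which
is $b_d$ by the composition formula for Riesz kernels \cite[Chapter~V, \S1]{St}.
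For the second, sum separately over $|x-y|\le R$ and $|x-y|>R$.

\section{Second moment}\label{sec:second}

Averaging over the signs gives $\E[h_1(x)h_1(y)]=p(x-y)$, so
\[
\E\big[(h_\varepsilon,\varphi)^2\big]=\iint\varphi(u)\varphi(v)\,
\varepsilon^{4-d}\,p\big([u/\varepsilon]-[v/\varepsilon]\big)\,du\,dv .
\]
Since $p(z)\le K(z)\le C(1+|z|)^{4-d}$, the kernel here is at most
$C|u-v|^{4-d}$, which is locally integrable. By Lemma~\ref{lem:two} below, it tends
to $c_d|u-v|^{4-d}$ for $u\ne v$. Dominated convergence gives
\begin{equation}\label{eq:var}
\E\big[(h_\varepsilon,\varphi)^2\big]\longrightarrow c_d\,\sigma^2(\varphi).
\end{equation}

\subsection{Exact and asymptotic correlation}

Take a uniformly chosen neighbour $\xi$ of the origin and a walk $S$ from the
origin, independent of each other and of the forest. Define
\[
D=\{0\ncon\xi\},\qquad A=\gamma_0\cup\gamma_\xi,\qquad
\tau=\inf\{n\ge1:S_n\in A\},
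\]
\[
\kappa(x)=\P(D)\,\one_{\{x=0\}}-\P(D,\ \tau<\infty,\ S_\tau=x).
\]
Clearly $\sum_x|\kappa(x)|\le2$.

\begin{lemma}\label{lem:exact}
We have $L^2p=\kappa$ and $p=K*\kappa$.
\end{lemma}

\begin{proof}
\emph{Reveal $\gamma_x$ first.} Fix $x$ and let $F(y)=\P(x\con y\mid\gamma_x)$. By
\eqref{eq:wilson}, $F=1$ on $\gamma_x$ and $LF=0$ off $\gamma_x$. Hence
$LF(0)=\one_{\{0\in\gamma_x\}}\P(x\ncon\xi\mid\gamma_x)$. Since $\E F(y)=p(x-y)$,
taking expectations gives
\begin{equation}\label{eq:first}
Lp(x)=\P(0\in\gamma_x,\ x\ncon\xi)=\P(D,\ 0\in\gamma_x).
\end{equation}

\emph{Reveal $\gamma_x$ last.} Now run Wilson's algorithm in the order $0,\xi,x$.
The first two steps determine $A$ and $D$. If the walk from $x$ first enters $A$ at
$a$, then $\gamma_x\cap A=\gamma_a$; if it never enters, then
$\gamma_x\cap A=\emptyset$. On $D$ the simple paths $\gamma_0$ and $\gamma_\xi$ are
disjoint, so the only $a\in A$ with $0\in\gamma_a$ is $a=0$. Thus
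\eqref{eq:first} becomes
\begin{equation}\label{eq:second}
Lp(x)=\E[\one_D\,H_A(x)],
\end{equation}
where $H_A(x)$ is the probability, for fixed $A$, that a walk from $x$ first enters
$A$ at $0$. The law of $(A,\one_D)$ does not depend on $x$, so we may apply $L$
again under the expectation.

Off $A$ we have $LH_A=0$. For $x\in A$ we have $H_A(x)=\one_{\{x=0\}}$, and the
average of $H_A$ over the neighbours of $x$ is the probability that a walk from $x$
first \emph{returns} to $A$ at $0$. By reversing paths, this is the probability that
a walk from $0$ first returns to $A$ at $x$. So for every $x$,
\[
LH_A(x)=\one_{\{x=0\}}-\P(\tau<\infty,\ S_\tau=x\mid A),
\]
and \eqref{eq:second} gives $L^2p=\kappa$.

Finally, $w=p-K*\kappa$ satisfies $L^2w=0$. It tends to zero at infinity, because
$0\le p\le K\to0$ and $\kappa$ is summable. The maximum principle gives first
$Lw=0$ and then $w=0$.
\end{proof}

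\begin{lemma}\label{lem:two}
We have $|z|^{d-4}p(z)\to q\,b_d$ as $|z|\to\infty$, and $q>0$.
\end{lemma}

\begin{proof}
Use the three walks of \eqref{eq:q}: take $\xi=S^2_1$ and $S=S^3$, and perform the
first two steps of Wilson's algorithm with $S^1$ and $S^2[1,\infty)$. Then
$D=\{S^2[1,\infty)\cap\hat S^1=\emptyset\}$. On $D$ the walk $S^2$ never returns to
$0$, so $A=\hat S^1\cup\hat S^2$. Consequently
\[
\sum_x\kappa(x)=\P(D,\ \tau=\infty)=q,\qquad
|\kappa(x)|\le\P(x\in S^1\cup S^2,\ x\in S^3)\le2G(x)^2\quad(x\ne0).
\]
By Lemma~\ref{lem:exact}, $|z|^{d-4}p(z)=\sum_x\kappa(x)\,|z|^{d-4}K(z-x)$. The part
of the sum with $|z-x|\ge|z|/2$ tends to $q\,b_d$, by \eqref{eq:K} and dominated
convergence. In the other part $|x|>|z|/2$, so by \eqref{eq:K} its absolute value
is at most $C|z|^{4-2d}\,|z|^{d-4}\,|z|^4=C|z|^{4-d}\to0$.

For positivity we use the standard device of forcing the walks apart (compare the
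separation lemma in \cite{BJ}). With positive probability, each $S^i$ takes its first
$n$ steps in the $i$th positive coordinate direction. Given this, for $i\ne j$ the
path $S^i[n,\infty)$ meets $S^j[0,n]$ with probability at most $Cn\cdot n^{2-d}$,
and meets $S^j[n,\infty)$ with probability at most $Cn^{4-d}$. For large $n$ these
bounds sum to less than one. So with positive probability
$S^i[1,\infty)\cap S^j[0,\infty)=\emptyset$ for all $i\ne j$, and $q>0$.
\end{proof}

\section{Fourth moment}\label{sec:fourth}

For a finitely supported $f:\Z^d\to\R$ and a tree $T$ of the forest, write
$f(T)=\sum_{x\in T}f(x)$, and put
\[
V(f)=\sum_Tf(T)^2,\qquad W(f)=\sum_Tf(T)^4 .
\]

\begin{lemma}\label{lem:four}
If $f\ge0$, then $\Var V(f)\le\E W(f)\le36\,\|f\|_1\,\|K*f\|_\infty^3$.
\end{lemma}

We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f(x)=\varepsilon^{(4-d)/2}\int_{\{[u/\varepsilon]=x\}}\varphi(u)\,du$. Given
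the forest, $(h_\varepsilon,\varphi)$ is the sum of the numbers $f(T)$ with
independent fair signs. Hence $\E V(f)\to c_d\sigma^2(\varphi)$ by \eqref{eq:var},
and
\[
\E e^{it(h_\varepsilon,\varphi)}=\E\prod_T\cos\big(tf(T)\big).
\]
For real $a$ we have $|\cos a-e^{-a^2/2}|\le a^4$, and both terms lie in $[-1,1]$.
Replacing the factors one at a time, the product is within $t^4W(f)$ of
$e^{-t^2V(f)/2}$. Therefore
\begin{equation}\label{eq:cf}
\Big|\E e^{it(h_\varepsilon,\varphi)}-e^{-t^2\E V(f)/2}\Big|
\le t^4\,\E W(|f|)+\frac{t^2}2\sqrt{\Var V(f)} .
\end{equation}
Since $V$ is a quadratic form, $V(f)=2V(f^+)+2V(f^-)-V(|f|)$. Applying
Lemma~\ref{lem:four} to each term gives $\sqrt{\Var V(f)}\le5\sqrt{\E W(|f|)}$.

Now $|f|\le C\varepsilon^{(d+4)/2}$, and $f$ vanishes outside a ball of radius
$C/\varepsilon$. Thus $\|f\|_1\le C\varepsilon^{(4-d)/2}$ and, by \eqref{eq:K},
$\|K*|f|\|_\infty\le C\varepsilon^{(d-4)/2}$. Lemma~\ref{lem:four} gives
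$\E W(|f|)\le C\varepsilon^{d-4}$. So the right side of \eqref{eq:cf} tends to zero,
and $\E e^{it(h_\varepsilon,\varphi)}\to e^{-t^2c_d\sigma^2(\varphi)/2}$ for every
$t\in\R$. Positivity of $c_d$ was shown in Lemma~\ref{lem:two}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:four}]
Begin Wilson's algorithm with independent walks $Y^1,\dots,Y^4$ from points
$x_1,\dots,x_4$, which need not be distinct.

Suppose that $x_1\con x_2$ and $x_3\con x_4$, but $x_1\ncon x_3$. Then $Y^2$ meets
$\hat Y^1$, the walk $Y^3$ is never stopped, and $Y^4$ meets
$\gamma_{x_3}=\hat Y^3$. The events $\{Y^2\text{ meets }\hat Y^1\}$ and
$\{Y^4\text{ meets }\hat Y^3\}$ are independent, so
\begin{equation}\label{eq:cov}
\P(x_1\con x_2,\ x_3\con x_4,\ x_1\ncon x_3)\le p(x_1-x_2)\,p(x_3-x_4).
\end{equation}
Summing against $\prod_if(x_i)$ gives $\E[V(f)^2-W(f)]\le(\E V(f))^2$, which is the
first inequality.

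Next, $\E W(f)$ is the sum against $\prod_if(x_i)$ of the probability that all four
points lie in one tree. On that event each of $Y^2,Y^3,Y^4$ meets a walk of smaller
index. There are $1\cdot2\cdot3=6$ choices of these indices, and each links the four
walks in the pattern of a star or of a path. Let $\P_x$ be the law of a walk from $x$,
let $\mu=\sum_xf(x)\P_x$, and for a trajectory $\omega$ let
$M(\omega)=\mu\{\omega':\omega'\text{ meets }\omega\}$. After integrating out the
leaves, a star contributes $\int M^3\,d\mu$, and a path contributes
\[
\iint M(\omega)M(\omega')\,\one_{\{\omega\text{ meets }\omega'\}}\,
d\mu(\omega)\,d\mu(\omega')\le\int M^3\,d\mu ,
\]
by $ab\le(a^2+b^2)/2$. Hence $\E W(f)\le6\,\|f\|_1\sup_x\E_x[M^3]$.

We finish with Kac's moment argument. A union bound gives
$M(\omega)\le\sum_{n\ge0}g(\omega_n)$ with $g=G*f$, and the mean of this sum under
$\P_y$ is $K*f(y)$. Ordering the three times and using the Markov property at $m$ and
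then at $l$,
\[
\E_x[M^3]\le6\,\E_x\sum_{l\le m\le n}g(\omega_l)g(\omega_m)g(\omega_n)
\le6\,\|K*f\|_\infty^3 .\qedhere
\]
\end{proof}

\begin{remark}\label{rmk:univ}
By linearity in $\varphi$, the convergence holds jointly for finitely many test
functions. It also holds when the signs are replaced by i.i.d.\ spins of mean $0$ and
variance $1$, without the higher moments that the proof in \cite{SW} requires. Indeed,
\eqref{eq:var} is unchanged, and for each $\eta>0$ the characteristic function $\psi$
of a spin satisfies $|\psi(a)-e^{-a^2/2}|\le\eta a^2+C_{\eta,\psi}\,a^4$ on $\R$. With
$\psi$ in place of the cosine, the left side of \eqref{eq:cf} has upper limit at most
$\eta t^2c_d\sigma^2(\varphi)$, and $\eta$ is arbitrary.
\end{remark}

\section{Further questions}\label{sec:further}

\begin{enumerate}
\item Can a version of Lemma~\ref{lem:exact} in a wired finite domain shorten the
four-dimensional proof in \cite{LSW}?
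\item Is there a similar exact formula for the probability that three or more given
points lie in one tree?
\end{enumerate}

\end{document}
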